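# Limits of multi-breather solutions to the Sasa–Satsuma equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $N$-breather solutions of the Sasa–Satsuma equation on a plane wave are ratios of determinants of order $2N$. We determine when they are regular and, in the defocusing case, describe all their limits as $N\to\infty$. Except at one critical wave number, the closure of the regular multi-breathers on a fixed plane wave is homeomorphic to the set of real, normalized, $\mathbb C^2$-valued Schur functions on the complement of the spectral gaps. Every such function thus defines a global solution which is a limit of multi-breathers. As a consequence we find the exact supremum of the amplitude over all orders. It is less than $\sqrt2$ times the background.

## 1. Introduction

Breathers are localized oscillating waves, and on a plane wave they model the nonlinear stage of modulation instability. The standard examples belong to the nonlinear Schrödinger equation (NLSE) [1, 2]. An integrable equation allows any number $N$ of them to be superposed explicitly. This raises the question of which wave fields can be reached as $N$ grows.

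For solitons of scalar equations the question is classical. Marchenko [3] described the closure of the reflectionless potentials of the Korteweg–de Vries equation. Lundina and Marchenko [4] proved that the dark multi-solitons of the NLSE on a fixed background form a precompact set. More recently, Remling and Zeng [5] parametrized reflectionless $2\times2$ Dirac operators by holomorphic functions, and Remling [6] proved a sharp bound for their potentials.

The Sasa–Satsuma equation [7] is a third-order extension of the NLSE with a $3\times3$ spectral problem. We write it as
$$u_t=u_{xxx}-6c|u|^2u_x-3cu(|u|^2)_x,\tag{1}$$
which is focusing for $c<0$ and defocusing for $c>0$. Wu, Wei, Shi and Feng [8] derived its multi-breather solutions from the Kadomtsev–Petviashvili hierarchy. Later work gave higher-order rogue waves [9], resonant and dark breathers [10], breathers of the coupled equation [11], and superregular breathers [12]. All of these solutions have finite order. To our knowledge, neither a regularity criterion for the solutions of [8] nor a description of their limits has been given.

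The objective of this paper is to supply the criterion for both signs of $c$, and the limits for $c>0$. The compactness and the upper bound below follow the pattern of [3–6]. The main new point is that the multi-breathers fill the whole class allowed by the spectrum. In the scalar one-gap problem this follows from the density of Blaschke products, because dark multi-solitons correspond to such products. That argument is not available here, since the breathers have their spectral parameters off the gaps and are tied to a fixed cubic curve. We instead encode a target solution in a $2\times2$ loop around the gaps and approximate the loop by rational ones. Rational dressing and the approximation of loops are standard tools [13, 14], and the passage from poles to a jump is familiar from soliton gases [15].

Section 2 states the results, and Section 3 derives the first two theorems. Amplitudes and examples are treated in Section 4, and Section 5 concludes. Two approximation lemmas are proved in the Appendix.

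## 2. Multi-breather solutions and their limits

We write $*$ for entrywise complex conjugation, $\top$ for transposition and $\dagger$ for both. Fix $c\ne0$ and $\kappa>0$, and put
$$\theta=\kappa(x-6ct)-\kappa^3t,\qquad F(p)=p-\frac{2cp}{p^2+\kappa^2}.$$

We recall [8, Theorem 2.1]. Suppose that $p_{im},\xi_{im,0}$ $(i=1,\dots,2N,\ m=1,2)$ satisfy
$$(p_{i1}^2+\kappa^2)(p_{i2}^2+\kappa^2)=-2c(p_{i1}p_{i2}-\kappa^2),\qquad p_{N+l,m}=p_{lm}^*,\qquad \xi_{N+l,m,0}=\xi_{lm,0}^*\tag{2}$$
for $l=1,\dots,N$, and let $\xi_{im}=p_{im}(x-6ct)+p_{im}^3t+\xi_{im,0}$. Then
$$u=\frac{\tau_1}{\tau_0}e^{\mathrm i\theta},\qquad \tau_k=\left|\sum_{m,n=1}^2\frac{e^{\xi_{im}+\xi_{jn}}}{p_{im}+p_{jn}}\left(\frac{\mathrm i\kappa-p_{im}}{\mathrm i\kappa+p_{jn}}\right)^k\right|_{2N\times2N}\tag{3}$$
solves (1) wherever $\tau_0\neq0$.

We call (3) an *$N$-breather* when the $4N$ numbers $p_{im}$ are distinct and all $p_{im}+p_{jn}\ne0$. The case $N=0$ is the plane wave. These conditions give $\operatorname{Re}p_{im}\neq0$, and the first relation in (2) then says that $F(p_{i1})=F(p_{i2})=:z_i$. An $N$-breather is *regular* if $\tau_0$ has no zero in $\mathbb R^2$.

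**Theorem 2.1.** *An $N$-breather is regular if and only if*
$$\operatorname{Re}p_{i1}\cdot\operatorname{Re}p_{i2}>0\quad\text{for all } i.\tag{4}$$
*This always holds when $c<0$. If it fails, then $\tau_0(\cdot,t)$ has a real zero for every $t$.*

Now let $c>0$ and $\mu=\sqrt{1+4\kappa^2/c}$. Define
$$\lambda_+=\sqrt{\frac{c(\mu+3)^3}{4(\mu+1)}},\qquad \lambda_-=\sqrt{\frac{c(\mu-3)^3}{4(\mu-1)}}\ \text{ if }\kappa^2>2c,\qquad\lambda_-=0\ \text{ otherwise},$$
$$\Gamma=\{\mathrm i\lambda:\lambda\in\mathbb R,\ \lambda_-\le|\lambda|\le\lambda_+\},\qquad\Omega=(\mathbb C\cup\{\infty\})\setminus\Gamma.$$
The set $\Gamma$ consists of one or two segments, which we call the gaps.

A function $f$ of $z$ is called *real* if $f(z^*)=f(z)^*$. Let $\mathcal S$ be the set of real holomorphic maps $s:\Omega\to\mathbb C^2$ with $|s|\le1$ and $s(\infty)=0$. It is compact under locally uniform convergence.

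To a smooth function $u$ we attach the vector $q=\sqrt{2c}\,(\operatorname{Re}u,\operatorname{Im}u)^\top$ and the formal series
$$s[u](x,t;z)=\sum_{k\ge1}\frac{\sigma_k}{z^k},\qquad\sigma_1=q,\qquad\sigma_{k+1}=-\partial_x\sigma_k-\sum_{j=1}^{k-1}(q^\top\sigma_j)\sigma_{k-j}.\tag{5}$$
We identify an element of $\mathcal S$ with its expansion at $\infty$.

Let $\mathcal K$ be the closure, under locally uniform convergence on $\mathbb R^2$, of the regular multi-breathers of all orders with the given $c$ and $\kappa$.

**Theorem 2.2.** *Let $c>0$.*

(i) *The set $\mathcal K$ is compact. Its elements are smooth global solutions of* (1), *real analytic in $x$. Each derivative is bounded on $\mathbb R^2$ by a constant depending only on its order, $c$ and $\kappa$.*

(ii) *The map $u\mapsto s[u](0,0;\cdot)$ is a continuous injection of $\mathcal K$ into $\mathcal S$.*

(iii) *If $\kappa^2\ne2c$, this map is a homeomorphism of $\mathcal K$ onto $\mathcal S$.*

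**Theorem 2.3.** *Let $c>0$ and $A=(\lambda_+-\lambda_-)/(2\sqrt{2c})$. Every regular multi-breather satisfies*
$$|u(x,t)|<A<\sqrt2\quad\text{for all }(x,t).$$
*If $\kappa^2\ne2c$, the values $u(0,0)$ of the regular multi-breathers are dense in the disc $|u|\le A$. Moreover, $A\to\sqrt2$ as $\kappa^2/c\to\infty$.*

**Remark.** Formula (3) has finitely many parameters for each $N$. Part (iii) extends it to a family of global solutions depending on two arbitrary holomorphic functions, and shows that no further solution can be obtained as a locally uniform limit.

**Remark.** At $\kappa^2=2c$ the function $F$ has a triple zero at $p=0$, and our proof of surjectivity does not apply. We do not prove part (iii), or the sharpness of $A$, at this one value.

## 3. Derivation of the limits

### 3.1. Regularity

Positivity of Gram matrices is the usual way to prove regularity (see, for example, [16]). We need an indefinite version.

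**Lemma 3.1.** *Let $f_1,\dots,f_n$ be linearly independent finite sums of exponentials $ae^{px}$, with $p+p'^*\ne0$ for any two exponents. Suppose that $n_+$ of the $f_i$ have all their exponents in $\operatorname{Re}p>0$, and that the others have all their exponents in $\operatorname{Re}p<0$. Let $H$ be obtained from $(f_if_j^*)$ by replacing each $e^{kx}$ with $e^{kx}/k$. Then $H$ has $n_+$ positive and $n-n_+$ negative eigenvalues.*

*Proof.* The two diagonal blocks are $\int_{-\infty}^xf_if_j^*$ and $-\int_x^\infty f_if_j^*$. The first is positive definite and the second is negative definite. The Schur complement of the first block is therefore negative definite. ∎

*Proof of Theorem 2.1.* Let $M$ be the matrix of $\tau_0$, let $\phi_i=e^{\xi_{i1}}+e^{\xi_{i2}}$, and let $\Pi$ be the permutation matrix exchanging $l$ and $N+l$. Then $H=M\Pi$ is the matrix of Lemma 3.1 for $\phi_1,\dots,\phi_{2N}$. Hence (4) implies regularity.

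A direct computation gives
$$\operatorname{Re}F(p)=(1-\rho(p))\operatorname{Re}p,\qquad\rho(p)=\frac{c}{|p-\mathrm i\kappa|^2}+\frac{c}{|p+\mathrm i\kappa|^2}.\tag{6}$$
If $c<0$, both $\operatorname{Re}p_{i1}$ and $\operatorname{Re}p_{i2}$ therefore have the sign of $\operatorname{Re}z_i$, and (4) holds.

Suppose that (4) fails, and fix $t$. Let $I_\pm$ be the set of $i$ with $\pm\operatorname{Re}p_{im}>0$ for some $m$. Then $|I_+|+|I_-|>2N$. Since the exponents are distinct, no nontrivial combination of the $\phi_i$ with $i\in I_+$ is square integrable on $(0,\infty)$. Now
$$H(x)=H(0)+\int_0^x\phi\phi^\dagger .$$
By monotonicity and compactness of the unit sphere, the principal submatrix indexed by $I_+$ is positive definite for large $x$. In the same way, the one indexed by $I_-$ is negative definite for large $-x$. If $\det H$ never vanished, $H$ would have constant inertia, with at least $|I_+|$ positive and $|I_-|$ negative eigenvalues. This is impossible. ∎

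### 3.2. The spectral problem on the plane wave

From now on $c>0$. Put $J=\operatorname{diag}(1,-1,-1)$ and $E=\operatorname{diag}(1,0,0)$, and consider
$$Y_x=(zE+Q)Y,\qquad Q=\begin{pmatrix}0&q^\top\\q&0\end{pmatrix}.\tag{7}$$
The subscript $0$ will refer to the plane wave. For it, (7) has the solution $e^{px}\Psi_0(p)$ at $z=F(p)$, where
$$\Psi_0(p)=\begin{pmatrix}1\\s_0(p)\end{pmatrix},\qquad s_0(p)=\frac{\sqrt{2c}}{p^2+\kappa^2}\begin{pmatrix}p\cos\theta+\kappa\sin\theta\\p\sin\theta-\kappa\cos\theta\end{pmatrix}.$$
One checks that
$$\Psi_0(p')^\top J\Psi_0(p)=\frac{F(p)+F(p')}{p+p'},\qquad|s_0(p)|^2=\rho(p).\tag{8}$$

**Lemma 3.2.** *The function $F$ maps $O=\{\rho<1\}\cup\{\infty\}$ conformally onto $\Omega$. Call the inverse $p(z)$. For $\operatorname{Re}z\neq0$, the real part of $p(z)$ has the sign of $\operatorname{Re}z$, and the real parts of the other two roots of $F(p)=z$ have the opposite sign.*

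*Proof.* Suppose that $p\ne p'$ lie in $O$ and $F(p)=F(p')$. Since $F$ is odd, (8) gives $s_0(-p')^\top s_0(p)=1$. This contradicts the Cauchy–Schwarz inequality, so $F$ is injective on $O$.

For $\operatorname{Re}z\ne0$ no root is imaginary. For large real $z$ the roots are close to $z$ and $\pm\mathrm i\kappa-c/z$. The statement on signs follows by continuity. By (6), the root with the sign of $\operatorname{Re}z$ lies in $O$.

By (6) again, a point of $O$ with imaginary image is imaginary. We have $F(\mathrm iy)=\mathrm i\Lambda(y)$, where
$$\Lambda(y)=y+\frac c{y-\kappa}+\frac c{y+\kappa},\qquad\Lambda'(y)=1-\rho(\mathrm iy).$$
The zeros of $\Lambda'$ are $\pm y_\pm$, where $y_\pm^2=\kappa^2+c\pm c\mu$, and
$$\Lambda(y_\pm)^2=\frac{c(\mu\pm3)^3}{4(\mu\pm1)}.$$
Also $\Lambda'(y)>0$ exactly when $y^2>y_+^2$ or $y^2<y_-^2$, and $y_-^2>0$ exactly when $\kappa^2>2c$. So the imaginary points omitted by $F(O)$ are those of $\Gamma$. Injectivity gives $\lambda_-\le\lambda_+$. The inequality is strict because a cubic cannot have two double roots. ∎

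### 3.3. The Weyl function of a multi-breather

**Proposition 3.3.** *For a regular multi-breather $u$, the series $s=s[u](x,t;\cdot)$ belongs to $\mathcal S$ for all $(x,t)$. It is a rational function of $p(z)$, and it satisfies*
$$s_x=q-zs-(q^\top s)s.\tag{9}$$

*Proof.* If $z_i$ were imaginary, its two non-imaginary roots would be of the form $p$ and $-p^*$, contrary to (4). So by Lemma 3.2, $p_{i1}$ and $p_{i2}$ are the two roots different from $p(z_i)$. In particular $\pm p_{im}\notin O$ and $z_i+z_j\neq0$.

We write (3) as a binary Darboux transformation (compare [10]). Put
$$v_i=\sum_me^{\xi_{im}}\Psi_0(p_{im}),\qquad w_i(p)=\sum_m\frac{e^{\xi_{im}}}{p_{im}+p},$$
$$V=(v_1,\dots,v_{2N}),\qquad Z=\operatorname{diag}(z_i),\qquad W=VM^{-1},\qquad G=WV^\top J.$$
With $z=F(p)$, (8) gives
$$V^\top JV=ZM+MZ,\qquad V^\top J\Psi_0(p)=(z+Z)w(p).\tag{10}$$
Define
$$D(z)=I-W(z+Z)^{-1}V^\top J,\qquad\Psi(p)=\begin{pmatrix}\psi\\\chi\end{pmatrix}=D(z)\Psi_0(p)=\Psi_0(p)-Ww(p).\tag{11}$$
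By (10),
$$D(z_i)v_i=0,\qquad\det D(z)=\prod_i\frac{z-z_i}{z+z_i}.\tag{12}$$

From $V_x=EVZ+Q_0V$, $M_x=V^\top EV$ and (10) we obtain
$$W_x=QW-EWZ,\qquad Q:=Q_0+EG-GE.$$
Together with $(e^{px}w)_x=V^\top Ee^{px}\Psi_0$, this shows that $e^{px}\Psi(p)$ solves (7) with this $Q$.

The matrix $VM^{-1}V^\top$ is real and symmetric, so $Q$ has the form in (7). Since $(1,\mathrm i)s_0(p)=\sqrt{2c}\,e^{\mathrm i\theta}/(p+\mathrm i\kappa)$, its vector $q$ satisfies
$$(1,\mathrm i)q=\sqrt{2c}\,e^{\mathrm i\theta}\big(1-w(\mathrm i\kappa)^\top M^{-1}\phi\big).$$
The matrix of $\tau_1$ is $M-\phi\,w(\mathrm i\kappa)^\top$, so the right-hand side equals $\sqrt{2c}\,u$. Thus $q$ is the vector attached to (3).

Now let $p\in O$ with $\operatorname{Re}p\ne0$. From (8), (10) and $w(p^*)=\Pi w(p)^*$ we get
$$|\psi|^2-|\chi|^2=2\operatorname{Re}z\left(\frac1{2\operatorname{Re}p}-w^\dagger H^{-1}w\right).$$
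The bracket is the Schur complement of $H$ in the matrix of Lemma 3.1 for $\phi_1,\dots,\phi_{2N}$ and a multiple of $e^{p^*x}$. By additivity of inertia it has the sign of $\operatorname{Re}p$, which is the sign of $\operatorname{Re}z$. Hence $|\chi|<|\psi|$.

At imaginary points of $O$ we have $|\chi|\le|\psi|$ by continuity, and $\Psi\ne0$ by (12). Therefore $s=\chi/\psi$, evaluated at $p(z)$, lies in $\mathcal S$. Equation (7) gives (9), and expanding (9) at $z=\infty$ gives (5). ∎

### 3.4. Compactness and uniqueness

*Proof of Theorem 2.2 (i) and (ii).* Let $r=2\lambda_+$. Let $\mathcal B$ be the Banach space of bounded holomorphic $\mathbb C^2$-valued functions on $|z|>r$ that vanish at $\infty$. In (9), read $q$ as $\lim_{z\to\infty}zs$. The right-hand side is then a continuous polynomial map of $\mathcal B$ into itself, with norm at most $2r\|s\|+r\|s\|^3$.

By the existence and uniqueness theorem for holomorphic differential equations in a Banach space, a solution with $\|s(x_0)\|\le1$ extends to a complex disc $|x-x_0|<\epsilon_0$, on which $\|s\|\le2$. The radius $\epsilon_0$ depends only on $r$. Proposition 3.3 and Cauchy's estimates give
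$$|\partial_x^kq|\le2r\,k!\,\epsilon_0^{-k}$$
for all regular multi-breathers. Equation (1) then bounds the mixed derivatives.

By the Arzelà–Ascoli theorem, $\mathcal K$ is compact and convergence in $\mathcal K$ holds with all derivatives. This proves (i). The coefficients in (5) are continuous on $\mathcal K$. By Montel's theorem, the map in (ii) is continuous and takes values in $\mathcal S$.

It remains to prove injectivity. The coefficient $\sigma_{k+1}$ equals $(-1)^k\partial_x^kq$ plus a polynomial in lower derivatives. So $s[u](0,0;\cdot)$ determines the Taylor series of $u(\cdot,0)$, and hence $u(\cdot,0)$ itself. In terms of $q$, equation (1) reads
$$q_t=q_{xxx}-\mathcal A(q)q_x,\qquad\mathcal A(q)=3|q|^2I+3qq^\top.$$

Let $y$ be the difference of two solutions with bounded derivatives and the same initial data. For $L\ge1$ put $\omega=(1+x^2/L^2)^{-1}$ and $\mathcal E(t)=\int\omega|y|^2dx$. The first three derivatives of $\omega$ are bounded by $C\omega/L$. Since $\mathcal A$ is symmetric, integration by parts gives
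$$|\mathcal E'|\le C\mathcal E+3\left|\int\omega'|y_x|^2\right|\le C\mathcal E+\frac CL\int\omega|y|\le C\left(\mathcal E+\frac1L\right).$$
In the second step we integrated by parts once more and used the bounds on $y_x$ and $y_{xx}$. The last step is the Cauchy–Schwarz inequality, with $\int\omega=\pi L$. The constants do not depend on $L$. Gronwall's inequality gives $\mathcal E(t)=O(1/L)$, and letting $L\to\infty$ gives $y=0$. ∎

### 3.5. Density

Assume $\kappa^2\ne2c$. Everything in this subsection is evaluated at $x=t=0$, and $s_0$ stands for $s_0(p(z))$.

Regard $\Omega$ as one sheet of the two-sheeted surface branched at the endpoints of the gaps. Its closure $\overline\Omega$ in that surface is conformally a closed disc or annulus, whose boundary consists of the two sides of $\Gamma$. Let $P\mapsto\hat P$ exchange the sheets. The maps $z\mapsto-z$ and $z\mapsto z^*$ extend from $\Omega$ to the surface and commute with this exchange. On $\partial\Omega$ we have $P^*=-\hat P$.

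Call $s\in\mathcal S$ *admissible* if

- it is holomorphic in a neighbourhood of $\overline\Omega$;
- $|s|=1$ on $\partial\Omega$;
- $s(P)\ne s(\hat P)$ for every $P\in\partial\Omega$ other than the branch points.

The function $s_0$ is admissible. Indeed, the proof of Lemma 3.2 shows that the only critical values of $F$ on $\Gamma$ are the endpoints, and that they come from simple critical points. (For $\kappa^2<2c$ the two remaining critical values are real and nonzero.) So $p(z)$ is holomorphic near $\overline\Omega$, and $|s_0|^2=\rho=1$ on $\partial\Omega$. At an interior point of a gap, the two boundary values of $p(z)$ are $p$ and $-p^*$. They are distinct, since an imaginary $p$ with $\rho(p)=1$ is a critical point. Finally, $s_0$ is an injective function of $p$.

**Lemma 3.4.** *The admissible functions are dense in $\mathcal S$.*

The proof is in the Appendix.

Write $f^\sharp(z)=f(-z)^\top$. For $s\in\mathcal S$, the even function $\Delta=1-s^\sharp s$ has positive real part in $\Omega$. With $\delta=\sqrt\Delta$, put
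$$\mathcal F_s=\begin{pmatrix}1/\delta&s^\sharp/\delta\\[1mm]s/\delta&I+\dfrac{ss^\sharp}{\delta(1+\delta)}\end{pmatrix}.$$
This matrix is real and holomorphic in $\Omega$, equals $I$ at $\infty$, and satisfies $\mathcal F_s^\sharp J\mathcal F_s=J$. We write $\mathcal F_0$ for $\mathcal F_{s_0}$.

Let $\gamma$ consist of one thin ellipse around each gap, with foci at its endpoints, chosen so that $\gamma=-\gamma$. Let $\mathcal G$ be the group of continuous real maps $\Theta:\gamma\to GL_2(\mathbb C)$ with $\Theta^\sharp\Theta=I$. In the one-gap case, we also require $\det\Theta>0$ where $\gamma$ meets the positive real axis.

The next lemma connects any admissible function to the plane wave.

**Lemma 3.5.** *Let $s$ be admissible. If $\gamma$ is thin enough, there are $\Theta\in\mathcal G$ and an invertible matrix function $D_s$, holomorphic on and inside $\gamma$, such that*
$$D_s\mathcal F_0=\mathcal F_s\operatorname{diag}(1,\Theta)\quad\text{on }\gamma.\tag{13}$$

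*Proof.* We work in a thin symmetric neighbourhood of $\partial\Omega$ in the surface. Write $\hat f(P)=f(\hat P)$, and let $\Psi=(1,s^\top)^\top$.

On $\partial\Omega$ we have $\Delta=1-\hat s^\dagger s$. By admissibility, this vanishes only at the branch points. These zeros are simple, because a zero of higher order would give $\operatorname{Re}\Delta$ both signs in $\Omega$. The same holds for $\Delta_0$. Hence $b=\delta_0/\delta$ continues across $\partial\Omega$ as a real, even, nonvanishing holomorphic function.

The condition $|s|=1$ on $\partial\Omega$ continues analytically to
$$\Psi(-\hat P)^\top J\Psi(P)=0.$$
Using the bilinear cross product in $\mathbb C^3$, put
$$n(P)=J\big(\Psi(-P)\times\Psi(-\hat P)\big),\qquad T=(\Psi,\hat\Psi,n).$$
Since $J(a\times a')=Ja\times Ja'$, Lagrange's identity gives
$$T(-P)^\top JT(P)=\operatorname{diag}(\Delta,\hat\Delta,\Delta\hat\Delta).\tag{14}$$

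Define $T_0$ and $n_0$ from $s_0$ in the same way, and set
$$D_s=T\operatorname{diag}(b,\hat b,\pm b\hat b)\,T_0^{-1}.$$
Exchanging the sheets swaps the first two columns of both $T$ and $T_0$, and changes the sign of their third columns. So $D_s$ is a single-valued function of $z$, holomorphic near $\Gamma$ except possibly at the endpoints.

Near an endpoint $e$, the functions $\Delta_0$ and $\hat\Delta_0$ have exact order $|z-e|^{1/2}$, while $n$ and $n_0$ are $O(|z-e|^{1/2})$. Expressing $T_0^{-1}$ by (14) gives $D_s=O(|z-e|^{-1/2})$. The singularity is therefore removable. The matrix $D_s$ is real, and (14) with $b^2\Delta=\Delta_0$ gives $D_s^\sharp JD_s=J$. In particular, $D_s$ is invertible.

Since $D_s\Psi_0=b\Psi$, the matrix $g=\mathcal F_s^{-1}D_s\mathcal F_0$ has first column $(1,0,0)^\top$. The relation $g^\sharp Jg=J$ then forces $g=\operatorname{diag}(1,\Theta)$ with $\Theta^\sharp\Theta=I$. Changing the sign $\pm$ changes the sign of $\det\Theta$, so one of the two choices gives $\Theta\in\mathcal G$. ∎

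We now introduce the rational loops that correspond to breathers. Take $\zeta=\epsilon+\mathrm i\lambda$ with $\epsilon\lambda\ne0$, and a unit vector $\eta\in\mathbb C^2$. Let $\Xi=(\eta,\eta^*)$ and $Z_\zeta=\operatorname{diag}(\zeta,\zeta^*)$, and let $m$ solve $Z_\zeta m+mZ_\zeta=\Xi^\top\Xi$. Then
$$\det m=\frac{|\eta^\top\eta|^2}{4|\zeta|^2}-\frac1{4\epsilon^2}<0,$$
and we may define
$$\Theta_{\zeta,\eta}(z)=I-\Xi\,m^{-1}(z+Z_\zeta)^{-1}\Xi^\top.\tag{15}$$
This function is real and equals $I$ at $\infty$. The equation for $m$ gives $\Theta_{\zeta,\eta}^\sharp\Theta_{\zeta,\eta}=I$. Its poles are $-\zeta$ and $-\zeta^*$, and the poles of its inverse are $\zeta$ and $\zeta^*$. All are simple, with residues of rank one.

A *standard product* is a finite product of factors (15) in which the numbers $|\lambda|$ are distinct, and no $\zeta$ lies on $\gamma$ or is a critical value of $F$.

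**Lemma 3.6.** *Every $\Theta\in\mathcal G$ is a uniform limit on $\gamma$ of standard products.*

The proof is in the Appendix.

*Proof of Theorem 2.2 (iii).* The image of $\mathcal K$ in $\mathcal S$ is compact. By Lemma 3.4, it suffices to show that it contains every admissible $s$. Take $\gamma$, $D_s$ and $\Theta$ from Lemma 3.5, and standard products $\Theta_k\to\Theta$.

*Step 1: a multi-breather for each $\Theta_k$.* Let $z_1,\dots,z_{2N}$ be the poles of $\Theta_k^{-1}$ outside $\gamma$, ordered so that $z_{N+l}=z_l^*$. They are distinct, and $z_i+z_j\neq0$. The residue at $z_j$ has rank one. Let $\eta_j$ span its range, with $\eta_{N+l}=\eta_l^*$. Since $\Theta_k$ is holomorphic at $z_j$, we have $\Theta_k(z_j)\eta_j=0$. Put
$$v_j=\mathcal F_0(z_j)\begin{pmatrix}0\\\eta_j\end{pmatrix}.$$

The relation $\mathcal F_0^\sharp J\mathcal F_0=J$ gives $\Psi_0(-p(z_j))^\top Jv_j=0$. By (8), the plane defined by this equation is spanned by $\Psi_0(p_{j1})$ and $\Psi_0(p_{j2})$, where $p_{j1},p_{j2}$ are the two roots of $F(p)=z_j$ other than $p(z_j)$. Thus
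$$v_j=\sum_ma_{jm}\Psi_0(p_{jm}).$$

By Lemma 3.2 these roots satisfy (4). So the choice $e^{\xi_{jm,0}}=a_{jm}$ defines a regular $N$-breather $u_k$. If one of $a_{j1},a_{j2}$ vanishes, Lemma 3.1 and Section 3.3 still apply, and (3) depends continuously on the $a_{jm}$. Hence $u_k\in\mathcal K$ in every case. Let $D_k$ be its matrix (11), and let $s_k=s[u_k](0,0;\cdot)$.

*Step 2: cancellation of poles.* The poles $-z_j$ of $D_k$ lie outside $\gamma$. We claim that
$$Y_k=D_k\mathcal F_0\operatorname{diag}(1,\Theta_k^{-1})$$
is holomorphic outside $\gamma$. Its possible poles are simple and lie at $\pm z_j$. The residue at $z_j$ vanishes because $D_k(z_j)v_j=0$. The residue at $-z_j$ is a column vector multiplied by the row
$$v_j^\top J\mathcal F_0(-z_j)\operatorname{diag}\big(1,\Theta_k(z_j)^\top\big)=-\big(0,\ \eta_j^\top\Theta_k(z_j)^\top\big)=0.$$
This proves the claim. Also $Y_k(\infty)=I$.

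*Step 3: convergence.* Put $X_k^{\rm out}=Y_k\mathcal F_s^{-1}$ outside $\gamma$, and $X_k^{\rm in}=D_kD_s^{-1}$ inside $\gamma$. Both are holomorphic. By (13), on $\gamma$ we have
$$X_k^{\rm in}=X_k^{\rm out}(I+e_k),\qquad I+e_k=\mathcal F_s\operatorname{diag}(1,\Theta_k\Theta^{-1})\mathcal F_s^{-1},$$
and $e_k\to0$ uniformly. For $z$ outside $\gamma$, Cauchy's formula gives
$$X_k^{\rm out}(z)=I+\frac1{2\pi\mathrm i}\oint_\gamma\frac{X_k^{\rm out}(z')e_k(z')}{z'-z}\,dz'.$$
The boundary value operator of the Cauchy integral is bounded on $L^2(\gamma)$. Hence
$$\|X_k^{\rm out}-I\|_2\le C\|e_k\|_\infty\|X_k^{\rm out}\|_2 .$$
It follows that $X_k^{\rm out}\to I$ in $L^2(\gamma)$, and therefore locally uniformly outside $\gamma$.

Thus $Y_k\to\mathcal F_s$ outside $\gamma$. The first column of $Y_k$ is proportional to $(1,s_k^\top)^\top$, and that of $\mathcal F_s$ is proportional to $(1,s^\top)^\top$. So $s_k\to s$ near $\infty$, and by Vitali's theorem $s_k\to s$ in $\mathcal S$.

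The map in (ii) is therefore onto. A continuous bijection between compact metric spaces is a homeomorphism. ∎

## 4. Amplitudes and examples of limits

### 4.1. The maximal amplitude

We use a theorem of Pommerenke [17] (see also [18]). Let $\Gamma$ be a compact subset of a line, of length $|\Gamma|>0$. Among the holomorphic functions on its complement with $|f|\le1$ and $f(\infty)=0$, the maximum of $|\lim_{z\to\infty}zf(z)|$ is $|\Gamma|/4$. The extremal function, called the Ahlfors function, is unique up to a unimodular factor.

Put $\alpha=(\lambda_+-\lambda_-)/2=|\Gamma|/4$ and $\beta=(\lambda_++\lambda_-)/2$. Let $R(z)=\sqrt{(z^2+\lambda_+^2)(z^2+\lambda_-^2)}$, with $R\sim z^2$ at infinity, and put
$$\mathfrak a(z)=\frac{2\alpha z}{z^2+\lambda_+\lambda_-+R(z)}.$$
We have $R^2-(z^2+\lambda_+\lambda_-)^2=4\alpha^2z^2$. This shows that $\mathfrak a$ has no pole in $\Omega$ (in the two-gap case note that $R(0)=\lambda_+\lambda_-$), and that $|\mathfrak a|=1$ on $\partial\Omega$. Also $z\mathfrak a(z)\to\alpha$. So $\mathfrak a$ is the Ahlfors function of $\Gamma$.

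*Proof of Theorem 2.3.* At a point where $q\ne0$, apply the theorem to $f=q^\top s/|q|$. This gives $|q|\le\alpha$, that is, $|u|\le A$.

If equality held for a multi-breather, then $f=\mathfrak a$ would be rational in $p$ by Proposition 3.3. The field $\mathbb C(p)$ has degree three over $\mathbb C(z)$, so it cannot contain the quadratic extension $\mathbb C(z,R)$. The inequality is therefore strict.

For $\nu\in\mathbb R^2$ with $|\nu|\le1$, the function $\mathfrak a\nu$ lies in $\mathcal S$. If $\kappa^2\ne2c$, Theorem 2.2 (iii) gives a limit of multi-breathers with $q(0,0)=\alpha\nu$. This proves the density statement.

For $\kappa^2\le2c$ we have $1<\mu\le3$, and
$$A^2=\frac{(\mu+3)^3}{32(\mu+1)}\le\frac{27}{16}.$$
For $\kappa^2>2c$, the number $\lambda_+$ is the minimum of $\Lambda$ on $(\kappa,\infty)$, and $\lambda_-$ is its maximum on $[0,\kappa)$. Hence
$$\lambda_+-\lambda_-\le\Lambda(\kappa+\sqrt c)-\Lambda(\kappa-\sqrt c)<4\sqrt c .$$
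In both cases $A<\sqrt2$. Finally, $\lambda_\pm=\frac{\sqrt c}2(\mu\pm4+O(1/\mu))$ as $\mu\to\infty$, so $A\to\sqrt2$. ∎

### 4.2. Solutions obtained as limits

Theorem 2.2 and the uniqueness argument of Section 3.4 give a test that involves only the derivatives of a solution at one point.

**Corollary 4.1.** *Let $c>0$ and $\kappa^2\ne2c$. Let $u$ be a smooth solution of* (1) *on $\mathbb R^2$, real analytic in $x$, with all derivatives bounded. Then $u$ is a locally uniform limit of regular multi-breathers if and only if $s[u](0,0;\cdot)\in\mathcal S$.*

We give three examples under the same assumptions on $c$ and $\kappa$.

1. **The zero solution** corresponds to $s=0$. So breathers can extinguish their own background, to any accuracy, on any bounded region of space-time.

2. **Multi-breathers on other backgrounds.** Take a plane wave of any amplitude and positive wave number whose gaps are contained in $\Gamma$. Rescaling $u$ and $c$ reduces its amplitude to one without changing $q$. By Proposition 3.3, every regular multi-breather on this plane wave passes the test.

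3. **The extremal wave.** Let
$$y=\alpha\operatorname{cd}\big(\beta(x-(\alpha^2+\beta^2)t)\big),$$
where the Jacobi function has modulus $\alpha/\beta$. Then $y_x^2=(\alpha^2-y^2)(\beta^2-y^2)$ and $y_{xx}=2y^3-(\alpha^2+\beta^2)y$. Hence $u=y/\sqrt{2c}$ solves (1). The same two relations show that
$$h=\frac{2(yz-y_x)}{z^2+\alpha^2+\beta^2-2y^2+R(z)}$$
satisfies $h_x=y-zh-yh^2$. At the origin $h=\mathfrak a$, so $s[u](0,0;\cdot)=(\mathfrak a,0)^\top$. This cnoidal wave is therefore a limit of multi-breathers, and it attains the amplitude $A$. For $\kappa^2<2c$ it reduces to the constant $u=A$.

## 5. Conclusion

The multi-breathers of [8] are regular exactly when the two exponents of each breather lie in the same half-plane. In the defocusing case with $\kappa^2\neq2c$, their locally uniform limits form a compact family of global solutions, parametrized by the whole Schur class $\mathcal S$. This family depends on the background only through its gaps, and the total length of the gaps gives the exact supremum of the amplitude. Surjectivity at $\kappa^2=2c$ remains open, and we have not described the limits in the focusing case.

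## Appendix

### Proof of Lemma 3.4

This is a vector version of Carathéodory's approximation theorem. Map $\Omega$ conformally onto a disc or an annulus, in such a way that conjugation becomes reflection in a diameter or in the middle circle. The map extends holomorphically across $\partial\Omega$.

We use one fact twice. A harmonic function that is invariant under conjugation has zero normal derivative on the real axis. It is therefore the real part of a unique single-valued real holomorphic function.

*Smoothing.* Let $s\in\mathcal S$. The Fejér means of its Taylor or Laurent series are real, are bounded by one, and converge to $s$ locally uniformly. Subtract their values at $z=\infty$ and multiply by a constant slightly less than one. We may thus replace $s$ by $f=(f_1,f_2)^\top\in\mathcal S$, holomorphic near $\overline\Omega$, with $\max|f|<1$.

*Separating the two sides.* Let $R_\Gamma=\prod_e(z-e)^{1/2}$, the product being over the endpoints of the gaps. Let $h_0$ and $h_1$ be $R_\Gamma$ and $zR_\Gamma$ minus their polynomial parts at $\infty$. Replace $f_1$ by $f_1+\epsilon_0h_0+\epsilon_1h_1$, with small real $\epsilon_0,\epsilon_1$. The new function has equal boundary values at an interior point $\mathrm i\lambda$ of a gap only if
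$$\frac{f_1-\hat f_1}{2R_\Gamma}+\epsilon_0+\mathrm i\lambda\epsilon_1=0.$$
For $\lambda\ne0$ this determines $(\epsilon_0,\epsilon_1)$ as a smooth function of $\lambda$. For $\lambda=0$ it confines the pair to a line. The excluded pairs form a null set, so we may assume that $f_1\ne\hat f_1$ on $\partial\Omega$ away from the branch points.

*Reaching the unit sphere.* Solve the Dirichlet problem with the real analytic boundary data $\frac12\log(1-|f_1|^2)$. Exponentiating the associated holomorphic function gives a real nonvanishing function $g$, holomorphic near $\overline\Omega$, with $|g|^2=1-|f_1|^2$ on $\partial\Omega$. Then $b=f_2/g$ is real, satisfies $|b|<1$ on $\overline\Omega$, and vanishes at $\infty$.

Normalize the Poisson kernel to equal one at $\infty$. The real part of $(1+b)/(1-b)$ is then the Poisson integral of a probability measure that is invariant under conjugation. Approximate this measure weakly by invariant probability measures of finite support. Their Poisson integrals are the real parts of real holomorphic functions $k_n$, with $k_n(\infty)=1$ and $k_n\to(1+b)/(1-b)$.

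By reflection, each $k_n$ is meromorphic near $\overline\Omega$, and it is imaginary on $\partial\Omega$ apart from simple poles. So $b_n=(k_n-1)/(k_n+1)$ is real and holomorphic near $\overline\Omega$, has modulus one on $\partial\Omega$, vanishes at $\infty$, and tends to $b$. The functions $(f_1,gb_n)^\top$ are admissible and converge to $f$. ∎

### Proof of Lemma 3.6

Let $\mathcal G_0$ be the uniform closure on $\gamma$ of the standard products. Any finite product of factors (15) without poles on $\gamma$ becomes standard after an arbitrarily small change of the numbers $\zeta$. Hence $\mathcal G_0$ contains all such products and is closed under multiplication.

*Exponentials.* Fix $\lambda\ne0$ with $\mathrm i\lambda\notin\gamma$. As $\epsilon\to0$ with either sign, $m^{-1}=2\epsilon\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)+O(\epsilon^2)$. Hence, uniformly on $\gamma$,
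$$\Theta_{\zeta,\eta}=I-2\epsilon X_{\lambda,\eta}+O(\epsilon^2),\qquad X_{\lambda,\eta}=\frac{\eta\eta^\dagger}{z-\mathrm i\lambda}+\frac{\eta^*\eta^\top}{z+\mathrm i\lambda}.$$
Taking $\epsilon=-a/(2n)$ and the $n$-th power shows that $\exp(aX_{\lambda,\eta})\in\mathcal G_0$ for every real $a$. By the Lie product formula, $\exp X\in\mathcal G_0$ for every $X$ in the closed real span of the $X_{\lambda,\eta}$.

This span contains every continuous real $X$ with $X^\sharp=-X$. To see this, consider a measure on $\gamma$ that annihilates all the functions $1/(z-\mathrm i\lambda)$. Every component of $\mathbb C\setminus\gamma$ contains a segment of the imaginary axis, so the Cauchy transform of the measure vanishes off $\gamma$. Since $\gamma$ has zero area, the measure is zero.

Thus $X$ is a uniform limit of finite sums $\sum_jC_j/(z-\mathrm i\lambda_j)$ with complex matrices $C_j$. Averaging with respect to the symmetry $X(z)\mapsto-X(-z^*)^\dagger$ makes each $C_j$ Hermitian. Averaging with respect to $X(z)\mapsto X(z^*)^*$ then gives a real combination of the $X_{\lambda,\eta}$.

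*Connectedness.* An element of $\mathcal G$ close to $I$ has a logarithm of the kind just described. It therefore suffices to show that $\mathcal G$ is path connected.

In the two-gap case, an element of $\mathcal G$ is determined by its restriction to the right half of the upper ellipse. This restriction is an arbitrary path in $GL_2(\mathbb C)$ with both ends in $U(2)$. In the one-gap case, the element is determined by its restriction to the first quadrant. This is an arbitrary path from a real matrix of positive determinant to a point of $U(2)$.

In either case, the polar decomposition deforms the path into $U(2)$ while preserving the end conditions. We then contract the path to its initial value, which lies in $U(2)$ or in $SO(2)$ respectively. Both groups are connected. ∎
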